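\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\law}{\mathcal L}
\newcommand{\bP}{\overline P}
\newcommand{\bX}{\overline X}
\newcommand{\om}{\overline\omega}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The exact rate of approximation of the invariant measure in total variation distance, with applications for jump processes and diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract} We study the Euler scheme with decreasing steps $\gamma_n$ for an ergodic equation with jumps. Bally and Qin bounded its total variation distance to the invariant measure by $C_\varepsilon\gamma_n^{1-\varepsilon}$. We prove the bound $C\gamma_n$ and compute the first order term in the total variation norm. If the truncation of the small jumps adds no first order bias, this term never vanishes, so the order $\gamma_n$ is exact. Quantitative ellipticity is replaced by almost sure invertibility of the Malliavin matrix, and contraction is replaced by a Lyapunov condition and uniqueness of the invariant measure. A Brownian part and jumps of infinite variation are allowed. In particular we answer a question of Pag\`es and Panloup on diffusions with multiplicative noise.

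\tableofcontents

\section{Introduction}

This paper concerns the speed at which an Euler scheme with decreasing steps approaches the invariant measure $\nu$ of a Markov process. The algorithm goes back to Lamberton and Pag\`es \cite{LP}. We write $\gamma_n$ for the steps, $\bX_n$ for the scheme after $n$ steps, and
\[
\Gamma_n=\gamma_1+\dots+\gamma_n,\qquad \om=\limsup_{n\to\infty}\frac{\gamma_n-\gamma_{n+1}}{\gamma_{n+1}^2}.
\]
For uniformly elliptic diffusions, Pag\`es and Panloup \cite{PP} obtained the total variation rate $\gamma_n$ for additive noise and $\gamma_n^{1-\varepsilon}$ for multiplicative noise. In the remark following their main theorem they ask whether $\gamma_n$ holds in the second case too. Bally and Qin \cite{BQ} built an abstract framework for this problem and applied it to
\begin{equation}\label{eqBQ}
X_t=x+\int_0^tb_0(X_s)\,ds+\int_0^t\int_{\R^d}c(z,X_{s-})\,N(dz,ds),
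\end{equation}
where $N$ is a Poisson point measure of intensity $\mu(dz)ds$. They assume global contraction with a constant $\theta>2\om$. They also assume $\nabla_zc\,\nabla_zc^*\ge\underline c(z)I$, where $\mu$ has a smooth density and $\mu\{\underline c\ge1/u\}$ grows faster than $\ln u$. Their Theorem 4.1 states
\begin{equation}\label{BQbound}
d_{TV}(\law(\bX_n),\nu)\le C_\varepsilon\Big(\gamma_n^{1-\varepsilon}+e^{-\theta\Gamma_n/2}\int|x-y|\,\nu(dy)\Big),\qquad\varepsilon>0.
\end{equation}
The later works \cite{ABK,CJXX} deal with Wasserstein distances. To our knowledge the loss $\varepsilon$ has not been removed in either setting.

The paper has two parts. The first part (Section 2) is abstract. It shows that, for a scheme of order $\alpha$, convergence in total variation on finite time intervals, \emph{with no rate}, improves by itself to the rate $\gamma_n^\alpha$ for the invariant measure. The second part (Sections 3 to 6) checks the abstract conditions for equations driven by a Brownian motion and a Poisson point measure. The outcome is \textbf{Theorem \ref{main}}, whose content is as follows.

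\begin{itemize}
\item The bound $d_{TV}(\law(\bX_n),\nu)\le C(x)\gamma_n$ holds whenever $\om$ is smaller than the mixing rate of the equation. The only non-degeneracy condition is that the Malliavin matrix be almost surely invertible. No contraction is needed.
\item The bound \eqref{BQbound} holds with $\varepsilon=0$, and the ellipticity assumptions reduce to $\mu\{z:\det\nabla_zc(z,x)\ne0\}=\infty$ for each $x$, with $\mu$ absolutely continuous and locally finite (\textbf{Corollary \ref{corBQ}}). The question of \cite{PP} has a positive answer under the hypotheses of that paper (\textbf{Corollary \ref{corPP}}).
\item For regular steps and truncations, $\gamma_n^{-1}(\law(\bX_n)-\nu)$ converges in total variation to an explicit measure. If the truncation adds no first order bias, this measure is nonzero for \emph{every} equation in the class, so that $d_{TV}(\law(\bX_n),\nu)\sim C_*\gamma_n$ with $0<C_*<\infty$.
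\end{itemize}
Section 4.4 shows that neither the non-degeneracy nor the invertibility of the jumps can be dropped, and that the threshold for $\om$ cannot be raised.

Let us describe the method. The loss in \cite{PP,BQ} comes from regularizing the law of the scheme, which is only approximately non-degenerate. We avoid this by means of the identity
\begin{equation}\label{tele}
\law(\bX_n)-\nu=(\delta_x-\nu)\bP_{0,n}+\sum_{k=1}^n(\nu\bP_{\gamma_k}-\nu)\bP_{k,n},\qquad \bP_{k,n}=\bP_{\gamma_{k+1}}\cdots\bP_{\gamma_n},
\end{equation}
where $\bP_\gamma$ is the one step kernel. Here the one step error is evaluated only at $\nu$. So we need two facts: $\nu$ has a smooth density, and the scheme forgets its initial law in total variation. Both follow from a decomposition of the semigroup into a finite rank part and a small part.

Several ingredients have antecedents. Combining the mixing of one chain with its accuracy at the invariant law of another is a known device, see \cite[Remark 6.3]{MST} and \cite{DE}. The stability of mixing under perturbation is studied in \cite{SS,KL}, and interpolation is used to prove regularity of laws in \cite{BC}. Kulik \cite{Kulik} showed, for additive jump noise, that the invariant density can be smooth under weaker conditions than the transition density. Lemma \ref{image} comes from \cite{Dav,ABP}. First order expansions for diffusions and constant steps go back to \cite{TT,BT}.

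\section{Approximation of the invariant measure: abstract framework}

\subsection{The semigroup and the scheme}

Put $\jb x=(1+|x|^2)^{1/2}$. Fix a continuous function $V\ge1$ on $\R^d$ such that $V/\jb x^2$ is bounded above and away from zero, and let $V_m=V^{m/2}$. For a complex measure $\pi$ let $\|\pi\|_m=\int V_m\,d|\pi|$, so that $d_{TV}(\pi,\pi')=\|\pi-\pi'\|_0$. The corresponding Banach space is $\M_m$, and $\M_m^0$ is its subspace of measures of total mass zero. A kernel $K$ acts on measures by $\pi\mapsto\pi K$, with norm $\|K\|_m=\sup_x\|K(x,\cdot)\|_m/V_m(x)$. We identify densities with measures and put
\[
\mathcal W^k=\{\psi\in W^{k,1}(\R^d):\ \|\partial^\beta\psi\|_m<\infty\text{ for all }m\text{ and all }|\beta|\le k\}.
\]

Let $P_t$ be a semigroup of Markov kernels with $P_tf(x)\to f(x)$ as $t\to0$ for $f\in C_c^\infty$. Let $\bP_\gamma$, $0<\gamma\le1$, be Markov kernels. A partition $\cP$ is a finite list of steps. We write $|\cP|$ for its largest step, $T(\cP)$ for the sum of its steps, and $\bP_\cP$ for the product of the corresponding kernels. Fix $\kappa,\alpha>0$ and an integer $k\ge1$. We assume the following throughout this section.

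\medskip\noindent$(L)$ For each $m\ge1$ there is $C$ such that $\|\bP_\gamma\|_m\le C$ for all $\gamma$, and such that, for all $t$ and all $\cP$ with $|\cP|$ small enough,
\[
P_tV_m\le e^{-m\kappa t}V_m+C,\qquad \bP_\cP V_m\le e^{-m\kappa T(\cP)}V_m+C.
\]
$(C)$ For $t>0$ the law $P_t(x,\cdot)$ is absolutely continuous. If $x_n\to x$, $|\cP_n|\to0$ and $T(\cP_n)\to t>0$, then $\|\bP_{\cP_n}(x_n,\cdot)-P_t(x,\cdot)\|_0\to0$.

\medskip\noindent$(U)$ The semigroup has at most one invariant probability measure.

\medskip\noindent$(S_k)$ The map $g\mapsto gP_1$ is bounded on $W^{k+1,1}(\R^d)$.

\medskip\noindent$(A_{k,\alpha})$ If $\nu$ is an invariant probability measure with a density in $\mathcal W^k$, then $\|\nu\bP_\gamma-\nu\|_m\le C_m\gamma^{1+\alpha}$ for all $m\ge1$ and all $\gamma$.

\medskip\noindent Condition $(S_k)$ asks that regularity be preserved. It does not ask that regularity be created.

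\begin{lemma}\label{basic}
Let $m\ge1$.

\textup{(i)} The map $(t,x)\mapsto P_t(x,\cdot)$ is continuous from $(0,\infty)\times\R^d$ to $\M_m$, and the convergence in $(C)$ holds in $\M_m$.

\textup{(ii)} Let $T>0$. If $|\cP|$ is small enough and $T\le T(\cP)\le T+1$, then $\|\bP_\cP-P_{T(\cP)}\|_m\le3e^{-m\kappa T}$.

\textup{(iii)} For each $\eta>e^{-m\kappa}$ one can write $P_1=K+R$, where $\|R\|_m\le\eta$ and $K(x,\cdot)=\sum_i1_{B_i}(x)g_i$ is a finite sum with $B_i$ Borel and $g_i\in C_c^\infty$.
\end{lemma}

\begin{proof}
(i) Let $(t_n,x_n)\to(t,x)$. By $(C)$ we can choose $\cP_n$ with $T(\cP_n)=t_n$, $|\cP_n|\le1/n$ and $\|\bP_{\cP_n}(x_n,\cdot)-P_{t_n}(x_n,\cdot)\|_0\le1/n$. Using $(C)$ again gives continuity in $\M_0$. We pass to $\M_m$ by $(L)$ and the inequality $\|\pi\|_m^2\le\|\pi\|_0\|\pi\|_{2m}$.

(ii) By $(L)$, the norm of $(\bP_\cP-P_{T(\cP)})(x,\cdot)$ is at most $3e^{-m\kappa T}V_m(x)$ outside a fixed ball. On that ball it tends to zero uniformly, by (i) and compactness.

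(iii) Outside a closed ball $B$ we have $P_1V_m\le\eta V_m$. By (i) and absolute continuity, there are a finite Borel partition $(B_i)$ of $B$ and functions $g_i\in C_c^\infty$ such that $\|P_1(x,\cdot)-g_i\|_m\le\eta$ for $x\in B_i$.
\end{proof}

\subsection{Regularity of the invariant measure}

\begin{lemma}\label{smooth}
There is a unique invariant probability measure $\nu$, and it has a density in $\mathcal W^k$.
\end{lemma}

\begin{proof}
The semigroup is Feller by Lemma \ref{basic}(i). So $(L)$ and the Krylov--Bogolyubov theorem give an invariant measure $\nu$, which is unique by $(U)$. By Jensen's inequality, $\nu(V_m\wedge n)\le\nu((e^{-m\kappa t}V_m+C)\wedge n)$. Letting $t\to\infty$ and then $n\to\infty$, we see that $\nu\in\M_m$ for all $m$.

Let $A\ge2$ bound the norm of $P_1$ on $W^{k+1,1}$, and fix $l\ge1$. Choose $m\ge(k+1)l$ so large that $\eta=2e^{-m\kappa}$ satisfies $\eta A^k<1$. This is possible because $A$ does not depend on $m$. Take $K,R$ from Lemma \ref{basic}(iii). Iterating $\nu=\nu K+\nu R$ gives
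\[
\nu=\sum_{n\ge0}u_n,\qquad u_n=\nu KR^n,\qquad\|u_n\|_m\le C\eta^n .
\]
We have $u_0\in C_c^\infty$ and $u_{n+1}=u_nP_1-u_nK$. Hence $\|u_{n+1}\|_{W^{k+1,1}}\le A\|u_n\|_{W^{k+1,1}}+C\|u_n\|_0$, and so $\|u_n\|_{W^{k+1,1}}\le CA^n$.

On each cube $Q$ of the unit lattice we have the interpolation inequality
\[
\|u\|_{W^{k,1}(Q)}\le C\|u\|_{L^1(Q)}^{1/(k+1)}\|u\|_{W^{k+1,1}(Q)}^{k/(k+1)}.
\]
Multiply it by the value of $V_l$ at the centre of $Q$, sum over $Q$, and apply H\"older's inequality. For $|\beta|\le k$ this gives
\[
\|\partial^\beta u_n\|_l\le C\|u_n\|_{(k+1)l}^{1/(k+1)}\|u_n\|_{W^{k+1,1}}^{k/(k+1)}\le C(\eta A^k)^{n/(k+1)}.
\]
The right side is summable, and $l$ is arbitrary.
\end{proof}

\subsection{Mixing of the scheme}

We define the \emph{mixing rate} $\rho_0$ as the supremum of the numbers $\rho\ge0$ with the following property: for each $f\in C_c^\infty$ there is $C_f$ such that
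\begin{equation}\label{rho0}
|P_tf(x)-\nu(f)|\le C_f\jb x\,e^{-\rho t}\qquad\text{for all }t,x.
\end{equation}

\begin{lemma}\label{gap}
We have $\rho_0>0$. Let $m\ge1$ and $0<\rho<\rho_0\wedge m\kappa$. There are $C,\gamma_*>0$ such that, for $\pi\in\M_m^0$, $t\ge0$ and $|\cP|\le\gamma_*$,
\[
\|\pi P_t\|_m\le Ce^{-\rho t}\|\pi\|_m,\qquad\|\pi\bP_\cP\|_m\le Ce^{-\rho T(\cP)}\|\pi\|_m .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} By Lemma \ref{basic}(iii), the essential spectral radius of $P_1$ on $\M_m=\M_m^0\oplus\mathbb C\nu$ is at most $e^{-m\kappa}$. So its spectrum on $\M_m^0$ in the region $|\lambda|>e^{-m\kappa}$ consists of isolated eigenvalues of finite multiplicity.

Suppose that $P_1$ has an eigenvalue $\lambda$ on $\M_1^0$ with $|\lambda|\ge1$. Then $|\lambda|=1$, since $P_1$ contracts $\|\cdot\|_0$. The semigroup preserves the finite dimensional eigenspace. It acts on it continuously in $t$, because $\pi P_t=\lambda^{-1}\pi P_{t+1}$ there. Hence there are $s\in\R$ and $\pi\in\M_1^0$ with $\|\pi\|_0=1$ and $\pi P_t=e^{ist}\pi$ for all $t$. Then $|\pi|\le|\pi|P_t$, and the two sides have the same mass. So $|\pi|=\nu$, that is, $\pi=\phi\nu$ with $|\phi|=1$.

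If $(X_0,X_t)$ has law $\nu(dx)P_t(x,dy)$, the eigenvalue equation reads $\E[\phi(X_0)\mid X_t]=e^{ist}\phi(X_t)$. As $|\phi|=1$, this forces $\phi(X_0)=e^{ist}\phi(X_t)$ almost surely. So there is $x$ such that $P_t(x,\cdot)$ is carried by $\{\phi=e^{-ist}\phi(x)\}$ for all rational $t>0$. The continuity in Lemma \ref{basic}(i) then gives $s=0$. Thus $\pi$ is invariant, and so are the positive and negative parts of its real and imaginary parts. By $(U)$, $\pi$ is a multiple of $\nu$, which is impossible for a nonzero measure of mass zero.

Therefore $P_1$ has spectral radius less than one on $\M_1^0$. Applying this to $\delta_x-\nu$ gives $\rho_0>0$.

\textbf{Step 2.} Let $\pi P_1=\lambda\pi$ with $0\ne\pi\in\M_m^0$, and choose $f\in C_c^\infty$ with $\pi(f)\ne0$. Then $\lambda^n\pi(f)=\pi(P_nf-\nu(f))$, so \eqref{rho0} gives $|\lambda|\le e^{-\rho_0}$. Hence the spectral radius on $\M_m^0$ is at most $e^{-(\rho_0\wedge m\kappa)}$. With $(L)$, this proves the first inequality.

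\textbf{Step 3.} Use the first inequality with some $\rho'\in(\rho,\rho_0\wedge m\kappa)$ and its constant $C'$. Choose $T$ with $C'e^{-\rho'T}+3e^{-m\kappa T}\le e^{-\rho(T+1)}$. By Lemma \ref{basic}(ii), a block of small enough steps with duration in $[T,T+1]$ has norm at most $e^{-\rho(T+1)}$ on $\M_m^0$. Cut $\cP$ into such blocks, and bound the remaining shorter block by $(L)$.
\end{proof}

\subsection{The main abstract result}

From now on $\gamma_n\in(0,1]$, $\gamma_n\to0$ and $\Gamma_n\to\infty$. The steps need not be monotone, and the bound $1$ could be replaced by any constant. Put $\pi_n=\delta_x\bP_{0,n}$ and $\tau_\gamma=\gamma^{-1-\alpha}(\nu\bP_\gamma-\nu)$.

\begin{theorem}\label{abs}
Let $m\ge1$ and $0<\rho<\rho_0\wedge m\kappa$. The constants below do not depend on $n$ or $x$.

\textup{(a)} $\displaystyle\|\pi_n-\nu\|_m\le C\Big(V_m(x)e^{-\rho\Gamma_n}+\sum_{j=1}^n\gamma_j^{1+\alpha}e^{-\rho(\Gamma_n-\Gamma_j)}\Big)$.

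\textup{(b)} If $\alpha\om<\rho$, then $\|\pi_n-\nu\|_m\le C(\gamma_n^\alpha+V_m(x)e^{-\rho\Gamma_n})\le C'V_m(x)\gamma_n^\alpha$.

\textup{(c)} Suppose that $(\gamma_n-\gamma_{n+1})/\gamma_{n+1}^2\to\omega$ with $\alpha\omega<\rho$, and that $\tau_\gamma(f)$ converges as $\gamma\to0$ for each $f\in C_c^\infty$. Then the limit is a measure $\tau\in\M_m^0$, and for every $x$
\[
\gamma_n^{-\alpha}(\pi_n-\nu)\longrightarrow\nu_1:=\int_0^\infty e^{\alpha\omega t}\,\tau P_t\,dt\qquad\text{in }\M_m .
\]
Moreover $\nu_1\ne0$ if $\tau\ne0$.
\end{theorem}

\begin{proof}
Only finitely many steps exceed $\gamma_*$. So Lemma \ref{gap} and $(L)$ show that $\bP_{j,n}$ has norm at most $Ce^{-\rho(\Gamma_n-\Gamma_j)}$ on $\M_m^0$, for $0\le j\le n$. By Lemma \ref{smooth} and $(A_{k,\alpha})$, the family $\tau_\gamma$ is bounded in every $\M_l^0$. Now (a) follows from \eqref{tele}, and (b) follows from (a) and Lemma \ref{num}.

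We prove (c). By the boundedness of $\tau_\gamma$, the limit $\tau$ belongs to every $\M_l^0$, and $\tau_\gamma(f)\to\tau(f)$ for all continuous $f$ of polynomial growth. The first term of \eqref{tele} is $o(\gamma_n^\alpha)$ by Lemma \ref{num}. The sum in \eqref{tele}, divided by $\gamma_n^\alpha$, equals $\int_0^{\Gamma_n}G_n(t)\,dt$, where
\[
G_n(t)=(\gamma_j/\gamma_n)^\alpha\,\tau_{\gamma_j}\bP_{j,n}\qquad\text{for }\Gamma_n-\Gamma_j\le t<\Gamma_n-\Gamma_{j-1}.
\]
Choose $w>\omega$ with $\alpha w<\rho$. By Lemma \ref{num}, $\|G_n(t)\|_m\le Ce^{-(\rho-\alpha w)t}$.

Fix $t>0$. As $n\to\infty$ we have $j\to\infty$, $\Gamma_n-\Gamma_j\to t$ and $\gamma_j/\gamma_n\to e^{\omega t}$. The quantity $\|(\bP_{j,n}-P_t)(y,\cdot)\|_m$ is at most $CV_m(y)$ and tends to zero uniformly on balls. Since $\tau_\gamma$ is bounded in $\M_{m+1}$, we get $\|\tau_{\gamma_j}(\bP_{j,n}-P_t)\|_m\to0$. Next, the functions $P_tf$ with $|f|\le V_m$ are bounded by $CV_m$ and are equicontinuous on balls, by Lemma \ref{basic}(i). They therefore form a relatively compact set for the norm $\sup|\cdot|/V_{m+1}$, which gives $\|(\tau_{\gamma_j}-\tau)P_t\|_m\to0$. Thus $G_n(t)\to e^{\alpha\omega t}\tau P_t$ in $\M_m$, and dominated convergence applies.

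Finally, $\nu_1-e^{\alpha\omega s}\nu_1P_s=\int_0^se^{\alpha\omega t}\tau P_t\,dt$. If $\nu_1=0$, we test this against $f\in C_c^\infty$, divide by $s$ and let $s\to0$. This gives $\tau=0$.
\end{proof}

\begin{remark}
For a constant step $\gamma\le\gamma_*$, Lemma \ref{gap} gives an invariant probability measure $\nu^\gamma\in\M_m$ of the scheme. The same argument yields $\|\nu^\gamma-\nu\|_m\le C\gamma^\alpha$.
\end{remark}

\section{Integration by parts and image measures}

We need two deterministic lemmas. Matrices carry the operator norm.

\begin{lemma}\label{ibp}
Let $j\ge1$. Let $\Phi:\R^d\to\R^d$ be of class $C^j$ and belong to $W^{j+1,p}_{loc}$ for all $p<\infty$. Let $G\in W^{j,1}$ have a compact support on which $\nabla\Phi$ is invertible. Then, for smooth $f$ and $|\beta|\le j$,
\[
\Big|\int(\partial^\beta f)(\Phi)\,G\,dx\Big|\le C\int|f(\Phi)|\Big(1+|(\nabla\Phi)^{-1}|+\sum_{i=2}^{j+1}|\nabla^i\Phi|\Big)^{C}\sum_{i=0}^j|\nabla^iG|\,dx,
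\]
where $C$ depends only on $j$ and $d$.
\end{lemma}

\begin{proof}
We have $(\partial_if)(\Phi)=\nabla(f\circ\Phi)\cdot(\nabla\Phi)^{-1}e_i$. Hence
\[
\int(\partial_if)(\Phi)\,G\,dx=-\int f(\Phi)\operatorname{div}\big(G(\nabla\Phi)^{-1}e_i\big)\,dx.
\]
Iterate this, using $\partial(A^{-1})=-A^{-1}(\partial A)A^{-1}$.
\end{proof}

The next lemma is a simple case of the results of \cite{Dav,ABP}.

\begin{lemma}\label{image}
Let $O\subset\R^l$ be open, and let $F_n\to F$ in $C^1_{loc}(O;\R^d)$. Let $\lambda$ be an absolutely continuous probability measure on $O$, and put $D=\{\operatorname{rank}\nabla F<d\}$. Then the singular part of $\lambda\circ F^{-1}$ has mass at most $\lambda(D)$, and
\[
\limsup_n\|\lambda\circ F_n^{-1}-\lambda\circ F^{-1}\|_0\le2\lambda(D).
\]
\end{lemma}

\begin{proof}
Each point of the open set $O\setminus D$ lies in a small ball $B$ on which $F$ can be completed by $l-d$ coordinates to a diffeomorphism $\hat F$ with nearly constant derivative. By approximation in $L^1$, it suffices to treat a continuous density $g\ge0$ with compact support in such a ball. For large $n$, the completed maps $\hat F_n$ are also diffeomorphisms on $B$. The image densities $(g/|\det\nabla\hat F_n|)\circ\hat F_n^{-1}$ converge to $(g/|\det\nabla\hat F|)\circ\hat F^{-1}$ at each point of $\hat F(B)$. By Scheff\'e's lemma they converge in $L^1$. It remains to project on $\R^d$.
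\end{proof}

\section{Application for jump equations}

\subsection{Basic notations and the main equation}

Let $E\subset\R^q$ be open, and let $\mu$ be a Borel measure on $E$ which is finite on compact sets. Fix a Borel set $E_a\subset E$, possibly empty, on which $\mu$ is absolutely continuous. Let $N$ be a Poisson point measure of intensity $\mu(dz)ds$, with compensated measure $\widetilde N$, and let $W$ be an independent Brownian motion in $\R^{d'}$. We consider
\begin{equation}\label{sde}
X_t=x+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\int_Ec(z,X_{s-})\,\widetilde N(dz,ds).
\end{equation}
Its semigroup is $P_t$, and its tangent flow is $Y_t=\nabla_xX_t$. We put $\|f\|_{k,\infty}=\sum_{|\beta|\le k}\|\partial^\beta f\|_\infty$ and $\bar c_k(z)=\|c(z,\cdot)\|_{k,\infty}$. Writing $\sigma_j$ for the columns of $\sigma$, the generator with coefficients frozen at $x$ is
\begin{align*}
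L_xf(y)={}&b(x)\cdot\nabla f(y)+\tfrac12\sum_j\nabla^2f(y)[\sigma_j(x),\sigma_j(x)]\\
&+\int_E\big(f(y+c(z,x))-f(y)-c(z,x)\cdot\nabla f(y)\big)\mu(dz).
\end{align*}
The generator of \eqref{sde} is $Lf(x)=L_xf(x)$.

\subsection{Hypotheses}

\noindent\textbf{(H1) Regularity.} The drift $b$ is $C^6$ with bounded derivatives of orders $1$ to $6$, and $\sigma\in C_b^6$. The function $c$ is $C^1$ on $E\times\R^d$ and $C^6$ in $x$, and $\bar c_6\in L^p(\mu)$ for all $2\le p<\infty$.

\medskip\noindent\textbf{(H2) Invertibility.} The matrix $I+\nabla_xc$ is invertible and $|(I+\nabla_xc(z,x))^{-1}-I|\le\breve c(z)$, where $\breve c\in L^p(\mu)$ for all $2\le p<\infty$. (Hypothesis 2.2 of \cite{BQ} is this condition with $p\ge1$.)

\medskip Under (H1) and (H2), $Y_t$ is invertible. Let $H_t(x)\subset\R^d$ be the random subspace spanned by the columns of the matrices
\[
Y_s^{-1}\sigma(X_s)\quad(0\le s<t),\qquad Y_s^{-1}\nabla_zc(z,X_{s-})\quad((z,s)\text{ an atom of }N\text{ in }E_a\times(0,t)).
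\]
The range of the Malliavin matrix of $X_t$ is $Y_tH_t(x)$.

\medskip\noindent\textbf{(H3) Non-degeneracy.} For each $x$ and each $t>0$, $H_t(x)=\R^d$ almost surely.

\medskip\noindent\textbf{(H4) Stability.} There is a $C^2$ function $V\ge1$ with bounded Hessian and $\inf V/\jb x^2>0$ such that, for some $\kappa>0$,
\[
\limsup_{|x|\to\infty}\frac{\nabla V(x)\cdot b(x)}{V(x)}<-2\kappa .
\]
Moreover, \eqref{sde} has at most one invariant probability measure.

\medskip The following pointwise criterion involves no uniformity and no growth rate.

\begin{lemma}\label{crit}
Assume \textup{(H1)} and \textup{(H2)}. Then \textup{(H3)} holds if, for each $x$ and each $\zeta\ne0$,
\[
\zeta^*\sigma(x)\ne0\qquad\text{or}\qquad\mu\{z\in E_a:\ \zeta^*(I+\nabla_xc(z,x))^{-1}\nabla_zc(z,x)\ne0\}=\infty.
\]
\end{lemma}

\begin{proof}
The space $H_{0+}=\bigcap_{t>0}H_t(x)$ is deterministic by Blumenthal's law, and it equals $H_t(x)$ for small random $t$. Suppose that $\zeta\ne0$ is orthogonal to it. Then the stopping time $S=1\wedge\inf\{t:\zeta\not\perp H_t(x)\}$ is positive. Consider the predictable set
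\[
A=\{(z,s):\ z\in E_a,\ s\le S,\ \zeta^*Y_{s-}^{-1}(I+\nabla_xc(z,X_{s-}))^{-1}\nabla_zc(z,X_{s-})\ne0\}.
\]
For $s<S$ we have $\zeta^*Y_s^{-1}\sigma(X_s)=0$, so by assumption $A$ has infinite $\mu(dz)ds$ measure. Hence $\E N(A)=\infty$. But at an atom of $N$ we have $Y_s^{-1}=Y_{s-}^{-1}(I+\nabla_xc)^{-1}$. So $A$ contains no atom before time $S$, and $N(A)\le1$. This is a contradiction.
\end{proof}

\subsection{The truncated Euler scheme}

For a step $\gamma$ we keep the jumps with marks in a Borel set $E_\gamma\subset E$, and we allow a correction $r_\gamma$ of the drift. Thus $\bX_0=x$ and
\begin{align*}
\bX_n={}&\bX_{n-1}+\gamma_n(b-r_{\gamma_n})(\bX_{n-1})+\sigma(\bX_{n-1})(W_{\Gamma_n}-W_{\Gamma_{n-1}})\\
&+\int_{\Gamma_{n-1}}^{\Gamma_n}\int_{E_{\gamma_n}}c(z,\bX_{n-1})\,\widetilde N(dz,ds).
\end{align*}

\noindent\textbf{(H5) Truncation.} Each compact subset of $E$ lies in $E_\gamma$ for small $\gamma$. The fields $r_\gamma$ are bounded in $C_b^6$, and
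\[
\|r_\gamma\|_{1,\infty}\le C\gamma,\qquad\int_{E\setminus E_\gamma}\bar c_3^{\,p}\,d\mu\le C_p\gamma\quad\text{for all }p\ge2.
\]
The untruncated scheme, with $E_\gamma=E$ and $r_\gamma=0$, satisfies (H5). We can now state the main result.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H5)}. Then \eqref{sde} has a unique invariant probability measure $\nu$, with a density in $\mathcal W^4$, and the mixing rate $\rho_0$ of \eqref{rho0} is positive. Let $\gamma_n\in(0,1]$, $\gamma_n\to0$, $\Gamma_n\to\infty$, and let $m\ge1$ and $0<\rho<\rho_0\wedge m\kappa$.

\textup{(a)} For all $n$ and $x$,
\[
d_{TV}(\law(\bX_n),\nu)\le\|\law(\bX_n)-\nu\|_m\le C\Big(\jb x^me^{-\rho\Gamma_n}+\sum_{j=1}^n\gamma_j^2e^{-\rho(\Gamma_n-\Gamma_j)}\Big).
\]

\textup{(b)} If $\om<\rho$, the right side is at most $C(\gamma_n+\jb x^me^{-\rho\Gamma_n})\le C'\jb x^m\gamma_n$. Since $m$ is free, the rate $\gamma_n$ holds whenever $\om<\rho_0$.

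\textup{(c)} Suppose that $(\gamma_n-\gamma_{n+1})/\gamma_{n+1}^2\to\omega<\rho$. Suppose also that, as $\gamma\to0$, $r_\gamma/\gamma\to r$ pointwise and $\int_{E\setminus E_\gamma}\bar c_0^{\,2}\,d\mu=o(\gamma)$. Then
\begin{equation}\label{tau}
\tau(f)=\int\Big(\tfrac12(L_x^2f)(x)-r(x)\cdot\nabla f(x)\Big)\nu(dx),\qquad f\in C_c^\infty,
\end{equation}
defines a measure $\tau\in\M_m^0$, and
\[
\|\law(\bX_n)-\nu-\gamma_n\nu_1\|_m=o(\gamma_n),\qquad\nu_1=\int_0^\infty e^{\omega t}\,\tau P_t\,dt.
\]
We have $\nu_1\ne0$ if $\int|b|^2d\nu\ne2\int x\cdot r\,d\nu$, and this is always the case when $r=0$. Then
\[
\lim_{n\to\infty}\gamma_n^{-1}d_{TV}(\law(\bX_n),\nu)=\|\nu_1\|_0\in(0,\infty).
\]
\end{theorem}

The proof is given in Section 6, together with the proofs of the two corollaries below.

We first return to equation \eqref{eqBQ}, in the setting of \cite{BQ}. There $b_0$ and $c$ are smooth, the derivatives of $b_0$ are bounded, each $\bar c_k$ lies in every $L^p(\mu)$ with $1\le p<\infty$, and (H2) holds. Moreover
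\[
(x-y)\cdot(b_0(x)-b_0(y))\le-\bar b|x-y|^2,\qquad|c(z,x)|\le\bar c(z),\qquad|c(z,x)-c(z,y)|\le\bar c(z)|x-y|,
\]
and $\theta=2\bar b-\int(2\bar c+\bar c^2)\,d\mu>2\om$. In a step of length $\gamma$, the scheme discards the jumps with $|z|>M(\gamma)$. Here $M(\gamma)$ is the least integer $M$ such that
\[
\varepsilon_M:=\int_{|z|>M}\bar c^2\,d\mu+\Big(\int_{|z|>M}\bar c\,d\mu\Big)^2\le\gamma^2 .
\]

\begin{corollary}\label{corBQ}
In this setting, assume that $\mu$ is absolutely continuous and locally finite, and that $\mu\{z:\det\nabla_zc(z,x)\ne0\}=\infty$ for each $x$. (This follows from Hypotheses 2.3 and 2.4 of \cite{BQ}.) Then, for all $n$ and $x$,
\[
d_{TV}(\law(\bX_n),\nu)\le C\Big(\gamma_n+e^{-\theta\Gamma_n/2}\int|x-y|\,\nu(dy)\Big).
\]
Suppose in addition that $(\gamma_n-\gamma_{n+1})/\gamma_{n+1}^2$ converges and that $\int_{|z|>M(\gamma)}c(z,x)\mu(dz)=o(\gamma)$ for each $x$. Then $d_{TV}(\law(\bX_n),\nu)\sim C_*\gamma_n$ with $0<C_*<\infty$.
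\end{corollary}

The last condition on the discarded jumps holds if $\mu$ is symmetric and $c$ is odd in $z$. It can always be arranged by choosing the cut-off so that $\varepsilon_M=o(\gamma^2)$.

Next we take $\mu=0$ and the hypotheses of the total variation theorem of \cite{PP}. The coefficients $b,\sigma$ are $C^6$ with bounded derivatives, and $\sigma$ is bounded and uniformly elliptic. There is a $C^2$ function $V$ with $\inf V>0$ and bounded Hessian, tending to infinity, such that $|b|^2\le CV$ and $\nabla V\cdot b\le C-aV$ with $a>0$. Finally, $W_1(P_t(x,\cdot),P_t(y,\cdot))\le Ce^{-\rho_1t}|x-y|$ for large $t$, with $\rho_1>\om$.

\begin{corollary}\label{corPP}
Under these hypotheses there are $m$ and $C$ such that the ordinary Euler scheme satisfies
\[
d_{TV}(\law(\bX_n),\nu)+W_1(\law(\bX_n),\nu)\le C\jb x^m\gamma_n .
\]
If $(\gamma_n-\gamma_{n+1})/\gamma_{n+1}^2$ converges, then $d_{TV}(\law(\bX_n),\nu)\sim C_*\gamma_n$ with $0<C_*<\infty$.
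\end{corollary}

\begin{remark}
The constants come from compactness arguments and are not explicit. Noises with heavy tails are not covered. We make no claim of a lower bound when the truncation bias $r$ does not exist or is such that $\int|b|^2d\nu=2\int x\cdot r\,d\nu$.
\end{remark}

\subsection{Some examples}

\noindent\textbf{Example 1 (very weak noise).} Let $\mu$ be the Lebesgue measure and $\nabla_zc\,\nabla_zc^*\ge e^{-a|z|^p}I$. The method of \cite{BQ} requires $p<d$; see their Example 1. Corollary \ref{corBQ} applies for every $p>0$.

\medskip\noindent\textbf{Example 2 (hypoelliptic noise).} For smooth diffusions, (H3) follows from the parabolic H\"ormander condition \cite[Section 2.3]{Nu}. It also holds for the kinetic equation $du=v\,dt$, $dv=F(u,v)\,dt+dZ$, where $Z$ has an infinite absolutely continuous L\'evy measure. Indeed, $Y$ is continuous here and the jump times are dense, so $H_t(x)$ contains $Y_s^{-1}(0,e_j)$ for all $s<t$. Differentiating at $s=0$, we see that it contains $(0,e_j)$ and $(e_j,\partial_{v_j}F)$.

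\medskip\noindent\textbf{Example 3 ((H3) cannot be dropped).} Let $dX=-2X\,dt+dZ$ on $\R$, where $Z$ is a compound Poisson process of rate $\lambda<1$ with jumps uniform on $(-1,1)$. Take $\gamma_n=1/n$. All the other hypotheses hold, and $\om=1<\rho_0$. The measure $\nu$ has no atom, while $\law(\bX_n)$ has an atom of mass at least $e^{-\lambda\Gamma_n}$. So the error is at least of order $\gamma_n^\lambda$.

\medskip\noindent\textbf{Example 4 ((H2) cannot be dropped).} Fix $a\in(0,1)$ and $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Consider an equation of the form \eqref{eqBQ} on $\R$, with $b_0(x)=-\bar bx$ and $\bar b$ large, and with two kinds of jumps. The small jumps have size $z\in(0,1)$ and intensity $z^{-1-a}dz$. The resets $x\mapsto x-x\chi(x)$ occur at rate one. We use the untruncated scheme with $\gamma_n=1/n$. Then (H1), (H4) and (H5) hold, $\om<\rho_0$, and $\mu\{\partial_zc\ne0\}=\infty$.

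The measure $\nu$ is carried by $(0,\infty)$ and has mean at most $1/(\bar b(1-a))<1$. So $\nu((\delta,1))>0$ for some $\delta>0$. Suppose that the scheme converges in total variation. For $n-\epsilon n^{1-a}\le k\le n$, let $A_k$ be the following event: $\bX_{k-1}\in(\delta,1)$; there is exactly one reset in step $k$ and none in steps $k+1,\dots,n$; and the small jumps in steps $k,\dots,n$ have sum less than $\delta/n$.

The reset and the drift send $\bX_{k-1}$ to $-\bar b\gamma_k\bX_{k-1}$. So on $A_k$ we have $\bX_n\le-\bar b\delta/(2n)+\delta/n<0$ for large $n$. By Markov's inequality, the condition on the small jumps fails with probability at most
\[
2\epsilon n^{-a}\int_0^1(1\wedge nz/\delta)\,z^{-1-a}\,dz\le C\epsilon.
\]
For small $\epsilon$ we get $\Prob(A_k)\ge c_0/n$ with $c_0>0$. The events $A_k$ are disjoint, so $d_{TV}(\law(\bX_n),\nu)\ge\Prob(\bX_n<0)\ge c_1\gamma_n^a$ with $c_1>0$.

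\medskip\noindent\textbf{Example 5 (the threshold for the steps).} For $dX=-X\,dt+dW$ we have $\rho_0=1$. Take $\gamma_n=a/n$ with $a<1$, so that $\om=1/a>1$. If $x\ne0$, then $\bX_n$ is Gaussian with bounded variance and mean of order $n^{-a}$. So the error is not $O(\gamma_n)$.

\section{The flow and its approximation}

We use a slightly perturbed equation. Fix smooth functions $h_1,\dots,h_l:\R_+\to\R^{d'}$ vanishing at $0$, and a Borel set $G$ which is relatively compact in $E$. For $\vartheta\in\R^l$, replace $W$ by $W+\sum\vartheta_ih_i$. Delete the atoms of $N$ with marks in $G$, but keep their compensator. Let $\Psi_{s,u}(\vartheta,x)$ be the value at time $u$ of the resulting solution, started from $x$ at time $s$. Let $\overline\Psi_n(\vartheta,x)$ be the corresponding scheme on a partition of $[s_n,u_n]$, where $s_n\to s$, $u_n\to u\ge s$, and the largest step tends to zero. The following facts are of a standard kind; compare \cite{Kunita}.

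\begin{lemma}\label{flow}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(H5)}.

\textup{(i)} The map $\Psi_{s,u}$ has a version which is $C^5$ and lies in $W^{6,p}_{loc}$ for all $p<\infty$. Moreover $\overline\Psi_n\to\Psi_{s,u}$ in $C^1_{loc}(\R^l\times\R^d)$, in probability.

\textup{(ii)} For each $p<\infty$ there is $C_p$ such that, for almost every $x$,
\[
\E|Y_1^{-1}|^p+\sum_{1\le|\beta|\le6}\E|\partial^\beta_xX_1|^p\le C_p .
\]
\end{lemma}

\begin{proof}
Let $\xi(\vartheta,x)$ be the increment of the scheme over one step $\gamma$, with $\vartheta$ in a bounded set. By (H1) and Burkholder's inequality for Poisson integrals \cite[Theorem 2.11]{Kunita}, $\xi$ is a $C^6$ function with values in $L^p(\Omega)$, and
\[
|\E\,\partial^\beta\xi|+\E|\partial^\beta\xi|^p\le C\gamma\qquad(1\le|\beta|\le6,\ p\ge2).
\]
Let $U_j$ be a derivative of order $|\beta|$ of the scheme after $j$ steps. By the chain rule, $U_{j+1}=U_j+\zeta$, where $\zeta$ is a sum of derivatives of $\xi$ multiplied either by $U_j$ or by products of derivatives of lower order. For even $p$ and fixed $v$ we have
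\[
\E|v+\zeta|^p\le|v|^p+C\big(|v|^{p-1}|\E\zeta|+|v|^{p-2}\E|\zeta|^2+\E|\zeta|^p\big).
\]
Apply this conditionally on the past. By induction on $|\beta|$ we get $\E|U_{j+1}|^p\le(1+C\gamma_{j+1})\E|U_j|^p+C\gamma_{j+1}$. Hence $\E|\partial^\beta\overline\Psi_n|^p\le C$ for $1\le|\beta|\le6$, uniformly in $n$ and $x$.

The coefficients are Lipschitz, and the truncation errors tend to zero by (H5). So the usual Gronwall argument gives $\E|\overline\Psi_n-\Psi_{s,u}|^2\to0$, locally uniformly in $(\vartheta,x)$. By weak compactness, $\Psi_{s,u}\in L^p(\Omega;W^{6,p}(B))$ for each ball $B$, and its derivatives obey the same moment bounds almost everywhere. Sobolev's embedding gives the $C^5$ version. For large $p$, the compact embedding of $W^{2,p}(B)$ in $C^1(\overline B)$ gives $\|F\|_{C^1(\overline B)}\le\epsilon\|F\|_{W^{2,p}(B)}+C_\epsilon\|F\|_{L^2(B)}$. This proves the convergence in (i).

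The case $l=0$, $G=\emptyset$ gives the bounds on $\partial^\beta X_1$. By It\^o's formula, $Y^{-1}$ solves a linear equation with diffusion coefficients $-\nabla\sigma_j$, compensated jump coefficient $(I+\nabla_xc)^{-1}-I$, and drift
\[
-\nabla b+\sum_j(\nabla\sigma_j)^2+\int(I+\nabla_xc)^{-1}(\nabla_xc)^2\,d\mu .
\]
The last integrand is bounded by $\breve c\,\bar c_1\in L^1(\mu)$. Burkholder's and Gronwall's inequalities then bound the moments of $Y_1^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We check the conditions of Theorem \ref{abs} with $k=4$ and $\alpha=1$. Condition $(U)$ is part of (H4).

\subsection{Lyapunov: condition $(L)$}

Let $j\ge1$ be an integer and $U=V^j$. Then $|\nabla U|\le C\jb x^{2j-1}$ and $|\nabla^2U|\le C\jb x^{2j-2}$. The increment $\xi$ of one step from $x$ has mean $\gamma(b-r_\gamma)(x)$, and $\E|\xi|^p\le C(\gamma^p\jb x^p+\gamma)$ for $p\ge2$. Taylor's formula gives
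\[
\bP_\gamma U\le U+\gamma\nabla U\cdot b+C\gamma\jb x^{2j-1}+C\gamma^2\jb x^{2j}.
\]
So $\bP_\gamma U\le CU$ for all $\gamma\le1$. By the strict inequality in (H4), $\bP_\gamma U\le e^{-2j\kappa\gamma}U+C\gamma$ for small $\gamma$. Iterating, we obtain $\bP_\cP U\le e^{-2j\kappa T(\cP)}U+C$. The bound for $P_t$ follows from Lemma \ref{flow} and Fatou's lemma. The case $m\le2j$ follows from Jensen's inequality and the subadditivity of $s\mapsto s^{m/2j}$.

\subsection{Convergence without rate: condition $(C)$}

Fix $x$, $t$, $x_n$ and $\cP_n$ as in $(C)$. Choose smooth functions $h_i$ vanishing at $0$, whose derivatives $\dot h_i$ are total in $L^2(\R_+;\R^{d'})$. Choose Borel sets $G_l\uparrow E_a$ which are relatively compact in $E$. Fix $l$, and use the notation of Section 5 with $h_1,\dots,h_l$ and $G=G_l$.

Let $T_1<\dots<T_j$ be the times of the atoms of $N$ in $G\times(0,t)$, and let $Z=(Z_1,\dots,Z_j)$ be their marks. Let $\mathcal G$ be the $\sigma$-field generated by $W$, by the restriction of $N$ to $E\setminus G$, and by all the times of atoms in $G$. Given $\mathcal G$, the marks are independent with an absolutely continuous law. With $J_z(y)=y+c(z,y)$, define
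\[
F(\vartheta,z_1,\dots,z_j)=\Psi_{T_j,t}(\vartheta,\cdot)\circ J_{z_j}\circ\dots\circ J_{z_1}\circ\Psi_{0,T_1}(\vartheta,x).
\]
This is a $\mathcal G$-measurable $C^1$ map on $\R^l\times E^j$. For each $\vartheta$, $F(\vartheta,Z)$ is the solution at time $t$ driven by $W+\sum\vartheta_ih_i$ and $N$. Define $F_n$ in the same way from the scheme on $\cP_n$ started at $x_n$.

Almost surely, for large $n$, the atoms in $G$ before time $T(\cP_n)$ are exactly these $j$ atoms, they fall in distinct steps, and they are not truncated. Then $F_n$ is a composition of the same form. The maps $\Psi$ are replaced by schemes, and $J_{z_i}$ is replaced by $J_{z_i}+\xi_{n,i}$, where $\xi_{n,i}$ is the rest of the increment over the step containing $T_i$. Apply Lemma \ref{flow}(i) conditionally on the times $T_i$; the case $s=u$ shows that $\xi_{n,i}\to0$ in $C^1_{loc}$. We obtain $F_n\to F$ in $C^1_{loc}$ in probability.

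Let $\Theta$ be uniform on the unit ball of $\R^l$ and independent of everything else, and let $0<\epsilon<1$. By the Cameron--Martin formula, the laws of $W$ and $W+\epsilon\sum\Theta_ih_i$ are within $C_l\epsilon$ in total variation. So the laws of $F(\epsilon\Theta,Z)$ and $F_n(\epsilon\Theta,Z)$ are within $C_l\epsilon$ of $P_t(x,\cdot)$ and $\bP_{\cP_n}(x_n,\cdot)$ respectively. Apply Lemma \ref{image} conditionally on $\mathcal G$, along almost surely convergent subsequences, and take expectations:
\[
\limsup_n\|\bP_{\cP_n}(x_n,\cdot)-P_t(x,\cdot)\|_0\le2C_l\epsilon+2\,\Prob\big(\operatorname{rank}\nabla F(\epsilon\Theta,Z)<d\big).
\]
The same quantity bounds the mass of the singular part of $P_t(x,\cdot)$. The rank is lower semicontinuous. So, letting $\epsilon\to0$, we may replace the right side by $2\,\Prob(\operatorname{rank}\nabla F(0,Z)<d)$.

By variation of constants,
\[
\partial_{\vartheta_i}F(0,Z)=Y_t\int_0^tY_s^{-1}\sigma(X_s)\dot h_i(s)\,ds,\qquad\nabla_{z_i}F(0,Z)=Y_tY_{T_i}^{-1}\nabla_zc(Z_i,X_{T_i-}).
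\]
Since $s\mapsto Y_s^{-1}\sigma(X_s)$ is right continuous, the range of $\nabla F(0,Z)$ increases with $l$ to $Y_tH_t(x)$. This space is $\R^d$ by (H3). Letting $l\to\infty$ proves $(C)$.

\subsection{Regularity: condition $(S_4)$}

Let $f,g\in C_c^\infty$, $|\beta|\le5$ and $\Phi(x)=X_1(x)$. Take a smooth function $\chi$ on $\R$ which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Apply Lemma \ref{ibp} with $G=g\,\chi(\epsilon^{-1}\det\nabla\Phi)$. Where a derivative of the cut-off is nonzero, we have $\epsilon^{-1}\le2|(\nabla\Phi)^{-1}|^d$. So the bound is uniform in $\epsilon$. Taking expectations and letting $\epsilon\to0$, we get
\[
\Big|\int g\,P_1(\partial^\beta f)\,dx\Big|\le C\int\E\big[|f(X_1(x))|\Lambda(x)\big]\sum_{i\le5}|\nabla^ig(x)|\,dx ,
\]
where $\Lambda$ is a polynomial in $|Y_1^{-1}|$ and $|\nabla^iX_1|$, $1\le i\le6$. By Lemma \ref{flow}(ii), $\E\Lambda(x)\le C$ almost everywhere. So the distribution $\partial^\beta(gP_1)$ is dominated by a measure of mass at most $C\|g\|_{W^{5,1}}$, which is absolutely continuous by $(C)$. The density of $C_c^\infty$ in $W^{5,1}$ now gives $(S_4)$.

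\subsection{Euler: condition $(A_{4,1})$}

Let $\nu$ be invariant with density $\psi\in\mathcal W^4$. Fix $m\ge1$ and $f\in C_c^\infty$ with $|f|\le V_m$. All the constants below are independent of $f$ and $\gamma$. Let $L^\gamma$ be the generator with coefficients $b-r_\gamma$, $\sigma$ and $c1_{E_\gamma}$. Since $\nu(Lf)=0$, it suffices to prove
\begin{equation}\label{two}
|\nu(Lf-L^\gamma f)|\le C\gamma,\qquad|\nu(\bP_\gamma f-f-\gamma L^\gamma f)|\le C\gamma^2 .
\end{equation}
We call a mark \emph{large} if it belongs to $B=\{z:\sup_x|\nabla_xc(z,x)|>1/4\}$. Note that $\mu(B)<\infty$. In Lemma \ref{ibp} we use weights $G$ with non-compact support. This is justified by a cut-off in $x$, which is removed by dominated convergence.

\medskip\noindent\textbf{Step 1 (the truncation).} We have
\[
\nu(Lf-L^\gamma f)=-\int f\operatorname{div}(\psi r_\gamma)\,dx+\int_{E\setminus E_\gamma}\int\psi\,\big(f(x+c)-f(x)-c\cdot\nabla f(x)\big)\,dx\,\mu(dz).
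\]
The first term is at most $C\|r_\gamma\|_{1,\infty}$ in absolute value. For $z\notin B$, use Taylor's formula and Lemma \ref{ibp} with $\Phi(x)=x+sc(z,x)$, $0\le s\le1$. This bounds the inner integral by $C\bar c_3^{\,2}(1+\bar c_3)^C$. For $z\in B$, integrate only the gradient term by parts. This gives the bound $C(1+\bar c_1)^m$, which is of the same form because $\bar c_3>1/4$. Now (H5) gives the first inequality in \eqref{two}.

\medskip\noindent\textbf{Step 2 (a localized estimate).} Put $B_\gamma=B\cap E_\gamma$ and $b'=b-r_\gamma-\int_{B_\gamma}c\,d\mu$. The increment without its large jumps is
\[
\xi_t(x)=tb'(x)+\sigma(x)W_t+\int_0^t\int_{E_\gamma\setminus B}c(z,x)\,\widetilde N(dz,ds),\qquad t\le1.
\]
It has a $C^5$ version in $x$, with $\E|\xi_t(x)|^p\le C\jb x^p$ and $\E|\nabla^i\xi_t(x)|^p\le C$ for $1\le i\le5$. Let $L'$ be the generator with coefficients $b'$, $\sigma$ and $c1_{E_\gamma\setminus B}$.

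For a vector field $v$ write $\hat v=(v(x),\nabla v(x))$. For fixed $x$, $\hat\xi_t$ is a L\'evy process in $\R^d\times\R^{d\times d}$ with generator
\[
\mathcal Au=Du[\hat b']+\tfrac12\sum_jD^2u[\hat\sigma_j,\hat\sigma_j]+\int_{E_\gamma\setminus B}\int_0^1(1-s)\,D^2u(\cdot+s\hat c)[\hat c,\hat c]\,ds\,\mu(dz).
\]
Take either $v=0$ and $w=1$, or $v=c(z,\cdot)$ and $w=1+\breve c(z)$ with $z\in B$. In both cases $|(I+\nabla v)^{-1}|\le w$. Let $\chi$ be a smooth function of a matrix $A$, with $0\le\chi\le1$, equal to $1$ for $|A|\le1/3$ and to $0$ for $|A|\ge1/2$. Define
\[
u_1(y,A)=f(x+v(x)+y)\,\chi(wA),\qquad u_2(y,A)=\jb{x+v(x)+y}^m\,(1-\chi(wA)).
\]
Then $|f(x+v(x)+y)-u_1(y,A)|\le Cu_2(y,A)$. We claim that, for $j=1,2$ and $0\le t\le1$,
\begin{equation}\label{key}
\Big|\E\int\psi\,\mathcal A^ju_1(\hat\xi_t)\,dx\Big|+\E\int\psi\,|\mathcal A^ju_2(\hat\xi_t)|\,dx\le C(w+\|v\|_{5,\infty})^C .
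\end{equation}
For $u_2$ this is immediate, since its derivatives have polynomial growth.

For $u_1$, the formula for $\mathcal A$ expresses $\int\psi\,\mathcal A^ju_1(\hat\xi_t)\,dx$ as a finite sum of terms
\[
w^{|\beta'|}\int\psi(x)\,(\partial^\beta f)(x+v(x)+\eta(x))\,(\partial^{\beta'}\chi)(w\nabla\eta(x))\,Q(x)\,dx,\qquad|\beta|+|\beta'|\le4,
\]
integrated against at most two measures $(1-s_i)\,ds_i\,\mu(dz_i)$. Here $\eta=\xi_t+\sum_is_ic(z_i,\cdot)$. The function $Q$ is a product of components of $\hat b'$, $\hat\sigma_j$ and $\hat c(z_i,\cdot)$, and it contains two factors $\hat c(z_i,\cdot)$ for each $z_i$ which is present.

On the support of the integrand we have $|\nabla\eta|\le1/(2w)$. So $\Phi(x)=x+v(x)+\eta(x)$ satisfies $|(\nabla\Phi)^{-1}|\le2w$ there. Lemma \ref{ibp} removes the derivatives from $f$. It uses at most four derivatives of $\psi$ and five derivatives of $v$, $\eta$ and the coefficients. Since $|f|\le V_m$, the expected absolute value of the term is at most
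\[
C(w+\|v\|_{5,\infty})^C\prod_i\bar c_5(z_i)^2(1+\bar c_5(z_i))^C\int\jb x^C\sum_{i\le4}|\nabla^i\psi|\,dx .
\]
This is integrable in each $z_i$ by (H1), which proves \eqref{key}.

\medskip\noindent\textbf{Step 3 (no large jump, or one).} For a vector field $\eta$ put $\mathcal I(\eta)=\int\psi(x)f(x+\eta(x))\,dx$.

First take $v=0$. The jumps of $\nabla\xi_t$ have norm at most $1/4$. Hence $\mathcal Au_1(0)=L'f(x)$ and $u_2(0)=\mathcal Au_2(0)=0$. Apply to $u_1$ and $u_2$ the iterated Dynkin formula
\begin{equation}\label{dynkin}
\E u(\hat\xi_\gamma)=u(0)+\gamma\mathcal Au(0)+\int_0^\gamma(\gamma-t)\,\E\mathcal A^2u(\hat\xi_t)\,dt .
\end{equation}
With \eqref{key} we obtain
\begin{equation}\label{zero}
\E\,\mathcal I(\xi_\gamma)=\mathcal I(0)+\gamma\,\nu(L'f)+O(\gamma^2),\qquad\nu(L'f)=O(1).
\end{equation}
The second estimate is the case $j=1$, $t=0$ of \eqref{key}.

Next take $v=c(z,\cdot)$ with $z\in B$. We still have $u_2(0)=0$. A single use of Dynkin's formula and \eqref{key} gives
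\begin{equation}\label{one}
|\E\,\mathcal I(\xi_\gamma+c(z,\cdot))-\mathcal I(c(z,\cdot))|\le C\gamma\,(1+\breve c(z)+\bar c_5(z))^C .
\end{equation}
The right side is integrable over $B$.

\medskip\noindent\textbf{Step 4 (conclusion).} We decompose $\nu(\bP_\gamma f)$ according to the number of large jumps. Those jumps are independent of $\xi_\gamma$. The contribution of two or more of them is at most
\[
C\sum_{j\ge2}\frac{\gamma^j}{j!}\Big(\int_B(1+\bar c_0)^m\,d\mu\Big)^j=O(\gamma^2).
\]
By \eqref{zero} and \eqref{one},
\begin{align*}
\nu(\bP_\gamma f)&=e^{-\gamma\mu(B_\gamma)}\Big(\E\,\mathcal I(\xi_\gamma)+\gamma\int_{B_\gamma}\E\,\mathcal I(\xi_\gamma+c(z,\cdot))\,\mu(dz)\Big)+O(\gamma^2)\\
&=\nu(f)+\gamma\Big(\nu(L'f)+\int_{B_\gamma}\big(\mathcal I(c(z,\cdot))-\mathcal I(0)\big)\mu(dz)\Big)+O(\gamma^2).
\end{align*}
The last bracket equals $\nu(L^\gamma f)$. This proves \eqref{two}, and taking the supremum over $f$ gives $(A_{4,1})$. Parts (a) and (b) of Theorem \ref{main} now follow from Section 2.

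\subsection{The first order term}

Let $f\in C_c^\infty$, and let $L^\gamma_x$ be the frozen version of $L^\gamma$. The analogue of \eqref{dynkin} for the full increment gives
\[
\gamma^{-2}(\bP_\gamma f-f-\gamma L^\gamma f)(x)\longrightarrow\tfrac12(L_x^2f)(x).
\]
Indeed, $(L_x^\gamma)^2f\to L_x^2f$ uniformly for each $x$, and these functions are bounded by $C\jb x^2$. Under the assumptions of (c) we also have $\gamma^{-1}(L^\gamma f-Lf)\to-r\cdot\nabla f$ boundedly. Since $\nu(Lf)=0$, dominated convergence shows that $\tau_\gamma(f)$ tends to \eqref{tau}. So Theorem \ref{abs}(c) applies.

It remains to show that $\tau\ne0$. The convergence $\tau_\gamma(f)\to\tau(f)$ extends to $f(x)=|x|^2$, and for this function
\[
\bP_\gamma f-f=\gamma L^\gamma f+\gamma^2|b-r_\gamma|^2,\qquad\nu(Lf)=0 .
\]
Hence $\tau(f)=\int|b|^2d\nu-2\int x\cdot r\,d\nu$.

Finally, $\int|b|^2d\nu>0$. Otherwise $\nu(Lf)=0$ would force $b$, $\sigma$ and $\int|c|^2d\mu$ to vanish $\nu$-almost everywhere. The solution started at a point where they all vanish is constant, which contradicts the absolute continuity in $(C)$. This completes the proof of Theorem \ref{main}. \qed

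\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{corBQ}]
Equation \eqref{eqBQ} is \eqref{sde} with $\sigma=0$, $E=E_a=\R^d$ and $b=b_0+\int c\,d\mu$. The scheme corresponds to $E_\gamma=\{|z|\le M(\gamma)\}$ and $r_\gamma=\int_{E\setminus E_\gamma}c\,d\mu$. Hypotheses (H1) and (H2) hold, and (H3) follows from Lemma \ref{crit}.

The zeros of $c(\cdot,x)$ with nonzero Jacobian are isolated, so $\mu\{\bar c>0\}=\infty$. As $\mu$ is locally finite, $\varepsilon_M>0$ for all $M$, and therefore $M(\gamma)\to\infty$. The definition of $M(\gamma)$ gives $\|r_\gamma\|_{1,\infty}\le C\gamma$ and $\int_{E\setminus E_\gamma}\bar c_0^{\,2}\,d\mu\le\gamma^2$. By Landau's inequality, $\bar c_3^{\,2}\le C\bar c_0\bar c_6$. So the Cauchy--Schwarz inequality gives $\int_{E\setminus E_\gamma}\bar c_3^{\,p}\,d\mu\le C\gamma\|\bar c_6^{\,p-1}\|_{L^2(\mu)}$. Thus (H5) holds.

The Lyapunov condition holds with $V=1+|x|^2$ and any $\kappa<\bar b$. The difference of two solutions contracts at rate $\bar b$ under the drift, and a jump multiplies its length by at most $1+\bar c(z)$. Hence
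\[
\E|X_t(x)-X_t(y)|\le|x-y|\exp\Big(-\Big(\bar b-\int\bar c\,d\mu\Big)t\Big).
\]
This gives uniqueness of $\nu$, and $\rho_0\ge\bar b-\int\bar c\,d\mu>\theta/2$. We may therefore apply Theorem \ref{main} with $m=1$ and $\rho=\theta/2$. Since $\nu$ is not a point mass, $\jb x\le C\int|x-y|\,\nu(dy)$, which proves the first assertion. The second is part (c) with $r=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPP}]
Hypotheses (H1), (H2), (H3) and (H5) are clear. The Wasserstein contraction gives uniqueness of $\nu$ and $\rho_0\ge\rho_1>\om$. For (H4) it remains to see that $V$ grows quadratically. Fix $t$ so large that $\E|X_t(x)|\le|x|/2+C$. Since $|b|^2\le CV$, $\E V(X_s)\le V(x)+C$ and $\sigma$ is bounded, we have $\E|X_t(x)-x|\le C\sqrt{V(x)}$. Hence $|x|\le C\sqrt{V(x)}$, and (H4) holds for a multiple of $V$. Now apply Theorem \ref{main} with $m\kappa>\om$, and note that $W_1(\pi,\pi')\le C\|\pi-\pi'\|_1$.
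\end{proof}

\section{Appendix: the numerical lemma}

The first two bounds below are of the type used in \cite{PP,BQ}.

\begin{lemma}\label{num}
Let $\gamma_n\in(0,1]$, $\gamma_n\to0$, $\Gamma_n\to\infty$ and $w>\om$. Then $\gamma_j\le C\gamma_ne^{w(\Gamma_n-\Gamma_j)}$ for $j\le n$. If $\alpha w<\rho$, then
\[
\sum_{j=1}^n\gamma_j^{1+\alpha}e^{-\rho(\Gamma_n-\Gamma_j)}\le C\gamma_n^\alpha,\qquad e^{-\rho\Gamma_n}=o(\gamma_n^\alpha).
\]
If $(\gamma_n-\gamma_{n+1})/\gamma_{n+1}^2\to\omega$, and if $j=j(n)\le n$ satisfies $\Gamma_n-\Gamma_j\to t$, then $\gamma_j/\gamma_n\to e^{\omega t}$.
\end{lemma}

\begin{proof}
For large $i$ we have $\gamma_i/\gamma_{i+1}\le1+w\gamma_{i+1}\le e^{w\gamma_{i+1}}$. Multiplying these inequalities gives the first bound. Put $\delta=\rho-\alpha w$. The sum is then at most $C\gamma_n^\alpha\sum_j\gamma_je^{-\delta(\Gamma_n-\Gamma_j)}\le C\gamma_n^\alpha e^\delta/\delta$. The first bound with $j=1$ gives $e^{-\rho\Gamma_n}\le C\gamma_n^\alpha e^{-\delta\Gamma_n}$. For the last assertion, sum the relation $\ln(\gamma_i/\gamma_{i+1})=(\omega+o(1))\gamma_{i+1}$ over $j\le i<n$.
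\end{proof}

\begin{thebibliography}{99}
\bibitem{ABP} D. E. Aleksandrova, V. I. Bogachev, A. Yu. Pilipenko, On the convergence of induced measures in variation, \emph{Sb. Math.} 190 (1999), 1229--1245.
\bibitem{ABK} A. Alfonsi, V. Bally, A. Kohatsu-Higa, Euler-type approximation for the invariant measure: an abstract framework, arXiv:2509.03971.
\bibitem{BC} V. Bally, L. Caramellino, Convergence and regularity of probability laws by using an interpolation method, \emph{Ann. Probab.} 45 (2017), 1110--1159.
\bibitem{BQ} V. Bally, Y. Qin, Approximation for the invariant measure with applications for jump processes (convergence in total variation distance), arXiv:2306.00486.
\bibitem{BT} V. Bally, D. Talay, The law of the Euler scheme for stochastic differential equations I, \emph{Probab. Theory Related Fields} 104 (1996), 43--60.
\bibitem{CJXX} P. Chen, X. Jin, Y. Xiao, L. Xu, Approximation of the invariant measure for stable SDE by the Euler--Maruyama scheme with decreasing step-sizes, arXiv:2310.05390.
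\bibitem{Dav} Yu. A. Davydov, Convergence on variation of one-dimensional image-measures, \emph{J. Math. Sci.} 75 (1995), 1903--1909.
\bibitem{DE} A. Durmus, A. Eberle, Asymptotic bias of inexact Markov chain Monte Carlo methods in high dimension, arXiv:2108.00682.
\bibitem{KL} G. Keller, C. Liverani, Stability of the spectrum for transfer operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999), 141--152.
\bibitem{Kulik} A. Kulik, Stochastic calculus of variations for general L\'evy processes and its applications to jump-type SDE's with non-degenerated drift, arXiv:math/0606427.
\bibitem{Kunita} H. Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms, in \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004, 305--373.
\bibitem{LP} D. Lamberton, G. Pag\`es, Recursive computation of the invariant distribution of a diffusion, \emph{Bernoulli} 8 (2002), 367--405.
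\bibitem{MST} J. C. Mattingly, A. M. Stuart, M. V. Tretyakov, Convergence of numerical time-averaging and stationary measures via Poisson equations, \emph{SIAM J. Numer. Anal.} 48 (2010), 552--577.
\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{PP} G. Pag\`es, F. Panloup, Unadjusted Langevin algorithm with multiplicative noise: total variation and Wasserstein bounds, \emph{Ann. Appl. Probab.} 33 (2023), 726--779; arXiv:2012.14310.
\bibitem{SS} T. Shardlow, A. M. Stuart, A perturbation theory for ergodic Markov chains and application to numerical approximations, \emph{SIAM J. Numer. Anal.} 37 (2000), 1120--1137.
\bibitem{TT} D. Talay, L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.
\end{thebibliography}

\end{document}
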